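\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem~\ref{thm:count}}
\newtheorem*{thmB}{Theorem~\ref{thm:fillings}}
\newtheorem*{thmC}{Theorem~\ref{thm:localglobal}}
\newtheorem*{thmD}{Theorem~\ref{thm:dimension}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[How many large volume Berge knots are small?]{How many large volume Berge knots have no closed essential surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berge knots of very large volume all lie on the fiber of a trefoil or the figure eight knot. Baker showed that some of them are small and that others contain many closed essential surfaces. We determine how often each occurs. The number of knots on these fibers with lens space surgery slope at most $P$ has order $P$, and the number of small ones has exact order $P^{\delta}/\log P$. Here $\delta=0.719\ldots$ is the Hausdorff dimension of the set of continued fractions with even coefficients. Almost every knot in these families has exactly two non-Haken Dehn fillings, the $3$--sphere and the lens space. When the coefficients of the slope are bounded and the volume is large, a knot is small if and only if a congruence forces it to be.
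\end{abstract}

\maketitle

\section{Introduction}

Does large hyperbolic volume force a knot with a lens space surgery to have a closed essential surface in its complement? The known knots with such surgeries are those of Berge \cite{berge}. Baker \cite{bakerI,bakerII} proved that their volumes are bounded except in two families, the knots on the fiber of a trefoil and those on the fiber of the figure eight knot. He then asked whether essential surfaces account for this difference, and showed that knot by knot they do not \cite{baker}. At arbitrarily large volume he found both small knots and knots with many closed essential surfaces.

We show that the small knots are nevertheless rare, and we measure how rare. Let $d=1$ for the trefoil and $d=3$ for the figure eight knot. Up to mirror image, the non-trivial knots on the fiber are the knots $L_d(x,y)$ of \S\ref{subsec:knots}, where $x>y\geq1$ are coprime. The lens space surgery on $L_d(x,y)$ has order
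\[ p=x^2+dxy+y^2 .\]
The number of pairs $(x,y)$ with $p\leq P$ lies between two positive constant multiples of $P$.

For $m\geq2$ let $\delta_m$ be the Hausdorff dimension of the set of irrationals whose continued fraction coefficients are all divisible by $m$, and put $\delta=\delta_2$. Chousionis, Leykekhman and Urba\'nski \cite{clu} proved that
\[ 0.7193\leq\delta\leq0.7195 \quad\mbox{ and }\quad 0.6395\leq\delta_3\leq0.6408 .\]
Our main result holds for each of the two values of $d$.

\begin{thmA}
There are constants $C>c>0$ such that, for all large $P$, the number of pairs $(x,y)$ with $p\leq P$ and $L_d(x,y)$ small lies between
\[ c\,\frac{P^{\delta}}{\log P}\quad\mbox{ and }\quad C\,\frac{P^{\delta}}{\log P}. \]
\end{thmA}

Kadokami \cite{kadokami} showed that Berge's parameters identify the knots in these families, so this is also a count of knot types. The proof does not use that fact.

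A small knot has only finitely many Haken fillings \cite{hatcher}. A typical knot in our families is at the opposite extreme.

\begin{thmB}
For a set of pairs $(x,y)$ of density one, every Dehn filling of the exterior of $L_d(x,y)$ is Haken, apart from $S^3$ and the lens space.
\end{thmB}

Baker's small knots are small because an equation in the continued fraction coefficients $c_1,\dots,c_n$ of $x/y$ fails modulo some integer \cite[Lemma 11.5]{baker}. For bounded coefficients and large volume, we show that there is no other way to be small.

\begin{thmC}[Short version]
Fix $T$. If every $c_i\leq T$ and $n$ is large enough, then $L_d(x,y)$ is small if and only if the equation fails modulo some $m$ with $3\leq m\leq3T$.
\end{thmC}

The volume is bounded above in terms of $n$ \cite{bakerI}, so $n$ is large whenever the volume is. Congruences also govern the size of the set of limits of small slopes.

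\begin{thmD}
The set of irrational limits of fractions $x/y$ with $L_d(x,y)$ small has Hausdorff dimension $\delta_3$.
\end{thmD}

The exponent here is smaller than the one in Theorem~\ref{thm:count}. The knots that give the lower bound in that theorem are of a new kind, and no congruence modulo $m\geq3$ is used to show that they are small. Their first coefficient exceeds the sum of the remaining ones, all of which are even.

\subsection{Outline of Theorem~\ref{thm:count}}
In Section~\ref{sec:equation} we put Baker's criterion in a form that covers both fibers and all slopes at once. It asks for an admissible set of terms, in a certain row of integers, whose sum is $1$. In Section~\ref{sec:solving} we show that the coefficients can be added to or subtracted from such a sum independently, provided they are far enough apart.

In Section~\ref{sec:counting} we first deduce that, with few exceptions, the slope of a small knot has many coefficients equal to $2$. Starting from these, the even coefficients represent every even integer up to some threshold $T$. Thus $c_1>T$, and an odd coefficient can occur, away from the ends, only at or just before a coefficient larger than $T$. On the other hand, the existence of the threshold means that the coefficients below it have an unusually small sum. A weighted transfer operator estimate balances these two effects. The main contribution comes from $T$ near $(\log P)^{1/(2\delta-1)}$, and this produces the factor $1/\log P$.

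\subsection{Earlier work and scope}
The classification of surfaces that we use is Baker's \cite{baker}. It builds on Culler--Jaco--Rubinstein \cite{cjr}, Floyd--Hatcher \cite{fh} and Hatcher--Thurston \cite{ht}. Closed essential surfaces in tunnel number one knot complements were constructed earlier by Eudave-Mu\~noz \cite{em2}, and small links and knots of large Heegaard genus were constructed by Agol \cite{agol} and Worden \cite{worden}. Counting restricted continued fractions with transfer operators goes back to Hensley \cite{hensley} and Lalley \cite{lalley}. For infinite alphabets we rely on Mauldin and Urba\'nski \cite{mu1,mu2}.

Our results have two limitations. They concern Berge's knots, and do not bear on the conjecture that no other knots have lens space surgeries. Also, Theorem~\ref{thm:count} gives the order of magnitude only; we have not shown that the ratio to $P^\delta/\log P$ converges.

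\section{Preliminaries}

Surfaces are connected and orientable. A closed surface in a knot exterior is {\em essential} if it is incompressible, not a sphere, and not parallel to the boundary. The knot is {\em large} if its exterior contains such a surface and {\em small} otherwise. Numbered references to \cite{baker} follow the arXiv version.

\subsection{The knots and $\SL_2(\Z)$}\label{subsec:knots}
Put
\[ A=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
H=B^{d-1}A^{-1}B^{-1}=\begin{pmatrix}0&1\\-1&d\end{pmatrix}. \]
For $d=1$ the matrix $H$ is the monodromy of the left handed trefoil. For $d=3$ it is conjugate to $AB^{-1}$, the monodromy of the figure eight knot. Its exponent sum in $A$ and $B$ is $d-3$.

Let $L_d(x,y)$ be the curve on the fiber with homology class $v=(x,-y)$. Apart from the unknots, every slope on the trefoil fiber is carried by a power of $H$ to one with $x,y>0$. The same holds for the figure eight fiber after possibly passing to the mirror image. Turning the fiber over exchanges $x$ and $y$. So we always assume that $x>y\geq1$, and we write
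\[ \frac xy=c_1+\cfrac1{c_2+\cfrac1{\ddots+\cfrac1{c_n}}},\qquad c_i\geq1,\quad c_n\geq2 .\]
Let $\mu$ be the meridian of the knot and $\lambda$ the longitude given by the fiber. Filling along $\lambda$ yields a lens space of order $|\det(v,Hv)|=p$. Note that $x^2\leq p\leq5x^2$.

Call $(a_1,\dots,a_k)$ a {\em factorization} for $v$ if $k$ is even, $|a_j|\geq2$ for $j<k$, $\sum a_j=d-3$, and
\[ W^{-1}HW=B^{a_1}A^{a_2}\cdots B^{a_{k-1}}A^{a_k} \]
for some $W\in\SL_2(\Z)$ with first column $\pm v$.

\begin{thm}[{\cite[Algorithm 9.1, Theorem 7.2, Proposition 8.3]{baker}}]\label{thm:baker}
If $L_d(x,y)$ is large, then $v$ has a factorization. Conversely, a factorization gives a closed incompressible surface of genus $\frac k2-1$ in the exterior. When this surface is essential, an annulus joins it to a curve on the boundary torus, whose slope is $\mu$ if $a_k=0$ and $\lambda\mp\mu$ if $a_k=\pm1$.
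\end{thm}

\subsection{Edge-paths}\label{subsec:paths}
The vertices of the Farey diagram are the primitive vectors in $\Z^2$ up to sign. Two are joined by an edge when their determinant is $\pm1$. The {\em turn} of an edge-path at a vertex $w$, which it enters from $w^-$ and leaves toward $w^+$, is
\[ -\det(w^-,w)\det(w,w^+)\det(w^-,w^+). \]
This does not depend on the signs of the vectors. Its absolute value is the number of triangles between the two edges, and these triangles form the {\em fan} at $w$. A path is {\em minimal} if all its turns have absolute value at least $2$.

Suppose the turn at $w$ is $t\neq0$. To {\em go around} $w$ is to replace its two edges by the outer edges of its fan. This replaces $w$ by $|t|-1$ vertices with turn $-2\sgn t$, and it adds $-\sgn t$ to the turns at $w^-$ and $w^+$. The sum of the turns therefore changes by $-3t$.

\begin{lemma}[{\cite{ht}; see \cite[\S2.2.1]{baker}}]\label{lem:minimal}
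Suppose the turns of an edge-path are non-zero and alternate in sign, and that the first and last have absolute value at least $2$. Then every minimal path with the same ends is obtained from it by going around a set of pairwise non-adjacent interior vertices.
\end{lemma}

\subsection{Words and continuants}\label{subsec:words}
A {\em word} is a finite sequence of positive integers, its {\em letters}. Define the continuant $q(u)$ and the ratio $z(u)\in[0,1]$ by $q(\emptyset)=1$, $z(\emptyset)=0$ and
\[ q(uc)=(c+z(u))\,q(u),\qquad z(uc)=\frac1{c+z(u)} .\]
Then $x=q(c_1\cdots c_n)$. The continuant increases with each letter, is unchanged by reversal, and satisfies $q(uw)\geq q(u)q(w)$.

For $\cA\subset\N$ let $Z_\cA(s)=\sum q(u)^{-2s}$, where $u$ runs over all words with letters in $\cA$. We use two facts from \cite{mu1,mu2}. First, $Z_{m\N}(s)<\infty$ for $s>\delta_m$. Second, there is a positive continuous function $h$ on $[0,1]$ with
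\begin{equation}\label{eq:eigen}
\sum_{c\in2\N}(c+z)^{-2\delta}\,h\Bigl(\frac1{c+z}\Bigr)=h(z).
\end{equation}
By monotonicity of the continuant, $Z_{m\N}\leq Z_{m'\N}$ whenever $m\geq m'$.

A {\em $T$--block} is a word of length at most $3$ whose last letter exceeds $T$ and whose other letters do not. For $s>\frac12$ put
\begin{equation}\label{eq:blocks}
\beta(T,s)=\sum_{T\text{--blocks }w}q(w)^{-2s}\ \leq\ \bigl(1+\zeta(2s)+\zeta(2s)^2\bigr)\sum_{c>T}c^{-2s}.
\end{equation}
This tends to $0$ as $T\to\infty$.

\begin{lemma}\label{lem:thin}
Suppose $Z_\cA(s)\,\beta(T,s)<1$, and fix $E$. Consider the words that are concatenations of letters of $\cA$, of $T$--blocks, and of at most $E$ other letters. The sum of $q(u)^{-2s}$ over these words is finite. In particular $O(X^{2s})$ of them have $q(u)\leq X$.
\end{lemma}

\begin{proof}
Write $Z=Z_\cA(s)$ and $\beta=\beta(T,s)$. Since $q(uw)\geq q(u)q(w)$, the words with no other letters contribute at most $Z'=Z/(1-Z\beta)$. The words with $j$ other letters contribute at most $(Z')^{j+1}\zeta(2s)^j$.
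\end{proof}

\section{The equation}\label{sec:equation}

Order the indices as $-n,\dots,-1,1,\dots,n$, so that $-1$ and $1$ are adjacent. Define
\[ t_{-i}=(-1)^ic_i\quad(i\geq1),\qquad t_1=c_1+d,\qquad t_i=-t_{-i}\quad(i\geq2). \]
The resulting row is
\[ \dots,\ -c_3,\ c_2,\ -c_1,\ c_1+d,\ -c_2,\ c_3,\ \dots \]
A set $I$ of indices is {\em admissible} if no two of its members are adjacent, and every index $i$ with $|t_i|=1$ belongs to $I$ or is adjacent to a member of $I$. We study the equation
\[ \sum_{i\in I}t_i=1,\qquad I\mbox{ admissible}. \tag{$*$}\label{eq:star} \]
For $d=1$ the next result restates \cite[Theorem 10.1]{baker}. We derive it from Theorem~\ref{thm:baker} because we need both fibers and both implications.

\begin{prop}\label{prop:equation}
If $L_d(x,y)$ is large, then \eqref{eq:star} has a solution. Conversely, if $n\geq5$, then a solution $I$ gives a closed essential surface of genus at least $2$ that is joined to the boundary torus by an annulus. The slope of the annulus is $\mu$ if $I$ contains both or neither of $\pm n$. The two remaining cases give the two slopes $\lambda\pm\mu$.
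\end{prop}

\begin{proof}
Let $\Omega=BAB=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $M(a)=B^a\Omega$. Since $A=\Omega B\Omega^{-1}$ and $\Omega^2$ is minus the identity, for even $k$ we have
\[ B^{a_1}A^{a_2}\cdots B^{a_{k-1}}A^{a_k}=\pm M(a_1)\cdots M(a_k). \]
Right multiplication by $M(a)$ changes a matrix with columns $(w^-,w)$ into one with columns $(w,-w^--aw)$. For matrices in $\SL_2(\Z)$, this extends an edge by a turn of $a$ at $w$.

So a relation $W^{-1}HW=\pm M(a_1)\cdots M(a_k)$, in which $W$ has first column $\pm v$, is the same as an edge-path of length $k$ from $v$ to $Hv$. Its interior turns are $a_1,\dots,a_{k-1}$. The number $a_k$ is the {\em closing turn} at $Hv$, between the last edge and the $H$--image of the first.

The abelianization $\SL_2(\Z)\to\Z/12$ sends $A$ and $B$ to $1$, $\Omega$ to $3$, and $\Omega^2$ to $6$. Hence $\sum(a_j+3)\equiv d-3\pmod 6$. If $\sum a_j=d-3$, it follows that $k$ is even. The abelianization then shows that $W^{-1}HW$ equals $B^{a_1}\cdots A^{a_k}$ and not its negative. Thus the factorizations for $v$ correspond to the minimal paths from $v$ to $Hv$ whose turns, including the closing one, add up to $d-3$.

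Put $w_0=(0,-1)$, $w_1=(1,0)$ and $w_{i+1}=c_iw_i+w_{i-1}$, so that $w_{n+1}=v$. Since $Hw_1=w_0$, the sequence
\[ w_{n+1},\ w_n,\ \dots,\ w_1,\ Hw_1,\ \dots,\ Hw_n,\ Hw_{n+1} \]
is an edge-path from $v$ to $Hv$. From $\det(w_{i-1},w_i)=(-1)^{i-1}$ we find that its turn at $w_i$ is $t_{-i}$. For $i\geq2$ its turn at $Hw_i$ is $t_i$, because the direction of travel is reversed. Since $Hw_2=(-1,-c_1-d)$, its turn at $Hw_1$ is $t_1$. The closing turn is $0$. So the turns add up to $d$.

By Lemma~\ref{lem:minimal}, each minimal path arises by going around a set $I$ of non-adjacent vertices. A retained vertex then has turn of absolute value $|t_i|$ plus its number of neighbors in $I$. Hence the new path is minimal exactly when $I$ is admissible. Its turns add up to $d-3\sum_{i\in I}t_i$, and this equals $d-3$ exactly when \eqref{eq:star} holds.

The new path has length $k\geq2n+1-|I|\geq n+1$, so the genus is at least $2$ when $n\geq5$. Its closing turn is $-\sum\sgn t_i$, summed over $i\in I\cap\{n,-n\}$, and $t_n$ and $t_{-n}$ have opposite signs. Now apply Theorem~\ref{thm:baker}.
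\end{proof}

\begin{example}\label{exa:parity}
Suppose $c_2,\dots,c_n$ are even and $c_1\geq c_2+\dots+c_n+2$. If $I$ contains neither of $\pm1$, then its sum is even. Otherwise $I$ contains exactly one of $\pm1$, and its sum has absolute value at least $c_1-(c_2+\dots+c_n)\geq2$. Hence $L_d(x,y)$ is small.
\end{example}

\section{Solving the equation}\label{sec:solving}

Assume $n\geq13$, and call a position $i$ {\em interior} if $7\leq i\leq n-6$. A {\em switch} is an interval $Q$ of two or three interior positions, or a single interior position $i$ with $c_i\geq2$. Its {\em value} is $g(Q)=\sum_{i\in Q}c_i$. Two switches are {\em separated} if the distance between them is at least $6$.

Split $Q$ into its odd and even positions, $Q^{\rm o}$ and $Q^{\rm e}$. Then
\begin{equation}\label{eq:halves}
\sum_{i\in Q^{\rm o}\cup(-Q^{\rm e})}t_i=g(Q),\qquad \sum_{i\in Q^{\rm e}\cup(-Q^{\rm o})}t_i=-g(Q).
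\end{equation}
A {\em signed sum of switches} is a number $\sum\pm g(Q_j)$ in which the $Q_j$ are pairwise separated.

\begin{lemma}\label{lem:switch}
Let $\Sigma$ be a signed sum of switches, let $b\in\{0,-c_1,c_1+d\}$, and let $e\in\{-1,0,1\}$. Then there is an admissible set $I$ with
\[ \sum_{i\in I}t_i=b+et_n+\Sigma .\]
It contains $n$ exactly when $e=1$, and it contains $-n$ exactly when $e=-1$.
\end{lemma}

\begin{proof}
Let $f=2$ if $b=0$ and $f=3$ otherwise. Delete from $\{f,\dots,n-2\}$ every position within distance $1$ of one of the switches. What remains is a union of intervals, each having at least three elements. In each interval choose a maximal set of non-adjacent positions that contains both ends. Let $I_0$ be the union of these sets. The set $I_0\cup(-I_0)$ has sum $0$.

Add to it, for each switch, the set in \eqref{eq:halves} that has the required sign. Add the index $-1$ if $b=-c_1$, and add $1$ if $b=c_1+d$. Add $en$ if $e\neq0$. The resulting set $I$ has the stated sum and has no adjacent members.

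Every index in one of the intervals, or next to one, lies in $I$ or is adjacent to a member of $I$. The same is true of the indices $\pm1$, by the choice of $f$. It is also true inside a switch of length two or three, since each parity class of the switch meets or is adjacent to every position in it. The remaining indices are $\pm n$ and those of the one-position switches, and these have $|t_i|\geq2$. So $I$ is admissible.
\end{proof}

We give the empty set greatest common divisor $0$, and interpret $0\N$ as empty.

\begin{lemma}\label{lem:gcd}
Given $T$ and $K$, there is $R$ with the following property. Let $G\subset\{1,\dots,3T\}$, and suppose each member of $G$ is the value of at least $R$ switches. Then every multiple of $\gcd G$ of absolute value at most $K$ is a signed sum of switches. These switches can be chosen outside any given set of $K$ switches.
\end{lemma}

\begin{proof}
There are finitely many choices of $G$ and of the multiple. So there is $N=N(T,K)$ such that each of these multiples is a sum of at most $N$ terms $\pm g$ with $g\in G$. Choose switches with these values one at a time. Each choice rules out at most $45$ switches, so $R=K+45N$ suffices.
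\end{proof}

Call a position $i$ {\em $T$--exposed} if one of $c_i,c_{i+1},c_{i+2}$ exceeds $T$. A $T$--block begins at each such position. Reading a word from left to right, we can therefore cut it into $T$--blocks and single letters at positions that are not $T$--exposed. If $7\leq i\leq n-8$ and $i$ is not $T$--exposed, then
\begin{equation}\label{eq:difference}
c_i=g(\{i,i+1,i+2\})-g(\{i+1,i+2\}),
\end{equation}
and both of these values are at most $3T$.

\begin{lemma}\label{lem:structure}
Let $G$ be the set of integers at most $3T$ that are the values of at least $R$ switches, and let $m=\gcd G$. Apart from the first $6$ positions, the last $8$, and at most $3TR$ others, every position is $T$--exposed or has $c_i\in m\N$. Hence $c_1\cdots c_n$ is a concatenation of letters of $m\N$, of $T$--blocks, and of at most $3TR+14$ other letters.
\end{lemma}

\begin{proof}
At most $3TR$ switches have a value that is at most $3T$ and not in $G$. Each of them appears in \eqref{eq:difference} for at most one $i$. For every other $i$ to which \eqref{eq:difference} applies, both terms lie in $G$.
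\end{proof}

\section{Counting small knots}\label{sec:counting}

\begin{thm}\label{thm:count}
There are constants $C>c>0$ such that, for all large $P$, the number of pairs $(x,y)$ with $p\leq P$ and $L_d(x,y)$ small lies between $cP^\delta/\log P$ and $CP^\delta/\log P$.
\end{thm}

Call the word $c_1\cdots c_n$ {\em small} if its knot is. Since $x^2\leq p\leq5x^2$, we must show that the number of small words with $x\leq X$ has order $X^{2\delta}/\log X$.

For $z\in[0,1]$ and a letter $c$, put
\[ \omega_s(c,z)=(c+z)^{-2s}\,\frac{h(1/(c+z))}{h(z)} .\]
Appending $c$ to a word $u$ multiplies $q(u)^{-2s}h(z(u))$ by $\omega_s(c,z(u))$. Let $\omega_s(w,z)$ denote the corresponding factor for appending a word $w$. It is at most a constant times $q(w)^{-2s}$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
For large $X$, the number of small words with $x\leq X$ is at least a positive constant times $X^{2\delta}/\log X$.
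\end{prop}

\begin{proof}
Generate a random sequence of even letters, following a prefix $u$ by $c$ with probability $\omega_\delta(c,z(u))$. By \eqref{eq:eigen} these probabilities add up to $1$. They are $O(c^{-2\delta})$, uniformly in $u$. The probability that the sequence begins with $u$ is $O(q(u)^{-2\delta})$.

Let $S$ be a positive integer and $N=\lfloor\log_2X\rfloor$. Each letter $c$ satisfies $\mathbb E[\min(c,S)]=O(S^{2-2\delta})$. By Markov's inequality, the first $N$ letters add up to more than $S$ with probability $O(NS^{1-2\delta})$. Choose $S$ so that this probability is less than $\frac14$ and $S^{2\delta-1}=O(\log X)$.

Put $Y=X/(2S+1)$, and let $u$ be the longest prefix with $q(u)\leq Y$. Each letter at least doubles $q$. So $u$ has at most $N$ letters, and at most one prefix has its continuant in a given interval $(2^{-j-1}Y,2^{-j}Y]$. For that prefix to be $u$, the next letter must satisfy $c+1>2^j$. This has probability $O(2^{j(1-2\delta)})$. Summing over $j$, we find a constant $K$ such that $q(u)\leq Y/K$ with probability less than $\frac14$.

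So with probability at least $\frac12$ we have $Y/K<q(u)\leq Y$, and the letters of $u$ add up to at most $S$. Each such word has probability $O(Y^{-2\delta})$. The number of such words is therefore at least a constant times $Y^{2\delta}$.

For each of them, and each $c_1$ with $S+2\leq c_1\leq2S$, the word $c_1u$ is small by Example~\ref{exa:parity}. Its continuant is at most $(c_1+1)q(u)\leq X$. The number of words obtained is at least a constant times
\[ S\,Y^{2\delta}\asymp X^{2\delta}S^{1-2\delta}, \]
and $S^{2\delta-1}=O(\log X)$.
\end{proof}

\subsection{The threshold of a small word}

\begin{lemma}\label{lem:twos}
Fix $N$. All but $O_N(X^{1.38})$ of the small words with $x\leq X$ have $n\geq13$ and at least $N$ interior letters equal to $2$.
\end{lemma}

\begin{proof}
Let $s=0.69$ and $\cA=\{4,6,8,\dots\}$. By convexity,
\[ \sum_{c\in\cA}c^{-2s}\leq2^{-1.38}\int_{3/2}^\infty t^{-1.38}\,dt<0.87 ,\]
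so $Z_\cA(s)<\infty$. Also $Z_{3\N}(s)<\infty$, because $s>\delta_3$. Choose $T$ so that the product of each of these numbers with $\beta(T,s)$ is less than $1$. Take $R$ from Lemma~\ref{lem:gcd} with $K=1$.

The words with $n<13$ number $O(X^{2s})$, by Lemma~\ref{lem:thin}. For the other small words, define $m\leq3T$ as in Lemma~\ref{lem:structure}. If $m=1$, then Lemmas~\ref{lem:gcd} and~\ref{lem:switch} solve \eqref{eq:star}, which is impossible. The words with $m=0$ or $m\geq3$ number $O(X^{2s})$, by Lemmas~\ref{lem:structure} and~\ref{lem:thin} with the alphabet $m\N$. The same two lemmas, with the alphabet $\cA$, bound the words that have $m=2$ and fewer than $N$ interior letters equal to $2$.
\end{proof}

Let $T_0\geq2$ be a constant, to be fixed in Lemma~\ref{lem:cores}. Consider a small word with at least $66T_0$ interior letters equal to $2$. Some residue class $\rho$ modulo $6$ contains at least $11T_0$ of their positions. Let $\sigma(T)$ be the sum of the even letters $c_i\leq T$ at interior positions $i\equiv\rho\pmod6$. The {\em threshold} of the word is the least power of two $T\geq2$ with
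\begin{equation}\label{eq:threshold}
\sigma(T)<11T .
\end{equation}
Since $\sigma(2)\geq22T_0$, the threshold exceeds $2T_0$.

\begin{lemma}\label{lem:threshold}
If such a word has threshold $T$, then $c_1>T$. Moreover $c_i$ is even whenever $7\leq i\leq n-8$ and $i$ is not $T$--exposed.
\end{lemma}

\begin{proof}
Let $Q$ be any switch. The even letters at interior positions in the class $\rho$ are pairwise separated one-position switches. At most three of them are not separated from $Q$. Discard those, and list the values at most $T/2$ of the rest as $g_1\leq g_2\leq\cdots$.

Let $T'$ be a power of two with $2\leq T'\leq T/2$. By the minimality of $T$, the $g_j\leq T'$ add up to at least $11T'-3T'=8T'$. So $g_1=2$. A term $g_j>2$ lies in $(T',2T']$ for such a $T'$, and hence is at most the sum of the earlier terms. By induction, the subset sums of the $g_j$ include every even integer from $0$ to $\sum g_j$, and $\sum g_j\geq4T$. Thus every even integer in $[-4T,4T]$ is a signed sum of switches that are separated from $Q$.

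If $g(Q)$ were odd and at most $3T$, we could represent $1-g(Q)$ in this way, and Lemma~\ref{lem:switch} would solve \eqref{eq:star}. So all switch values up to $3T$ are even. The second assertion now follows from \eqref{eq:difference}.

Since $d$ is odd, one of $-c_1$ and $c_1+d$ is odd. Call it $b$. If $c_1\leq T$, then $1-b$ is even and has absolute value at most $T+2$. Again Lemma~\ref{lem:switch} would solve \eqref{eq:star}.
\end{proof}

\subsection{Words with a given threshold}
Fix $T$ and $\rho$. A {\em core} is a finite sequence of {\em pieces}, each of which is a $T$--block or a single even letter at most $T$. We identify a core with its concatenation when computing $q$ and $z$, and we number its positions starting from $7$. Let $\sigma_u$ be the sum of the single-letter pieces of the core $u$ at positions congruent to $\rho$ modulo $6$. Put
\[ \tau=T^{1-2\delta},\qquad s=\delta-\tau .\]

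The $T$--blocks make cores more numerous than even words. The next lemma shows that a penalty on $\sigma_u$ more than compensates for them.

\begin{lemma}\label{lem:cores}
There are constants $\theta$, $T_0$ and $C$ such that, for all $T\geq T_0$, all $\rho$ and all $Y>0$,
\[ \sum_{\text{cores }u,\ q(u)\leq Y}e^{-\theta\sigma_u/T}\leq CY^{2s}. \]
We may also assume that $s\geq0.7$ and $T^{2\tau}\leq2$ for $T\geq T_0$.
\end{lemma}

\begin{proof}
The last assertion holds once $T_0$ is large. We begin with three estimates, which are uniform in $z\in[0,1]$ and have absolute constants $C_1,C_2,C_3>0$.

We have $(c+z)^{2\tau}-1\leq2\tau(c+z)^{2\tau}\log(c+1)$, and $\sum c^{-1.4}\log(c+1)$ converges. So \eqref{eq:eigen} gives
\begin{equation}\label{eq:a}
\sum_{c\in2\N}\omega_s(c,z)\leq1+C_1\tau .
\end{equation}
By \eqref{eq:blocks} and the inequality $T^{1-2s}\leq2\tau$,
\begin{equation}\label{eq:b}
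\sum_{T\text{--blocks }w}\omega_s(w,z)\leq C_2\tau .
\end{equation}
Suppose $\theta\geq2$ and $T\geq4\theta$. The interval $[T/\theta,2T/\theta]$ contains at least $T/4\theta$ even integers $c$. For each of them $1-e^{-\theta c/T}\geq\frac12$, and $\omega_s(c,z)\geq\omega_\delta(c,z)$ is at least a constant times $(T/\theta)^{-2\delta}$. Combining this with \eqref{eq:a}, we get
\begin{equation}\label{eq:c}
\sum_{c\in2\N,\ c\leq T}e^{-\theta c/T}\omega_s(c,z)\leq1+C_1\tau-C_3\theta^{2\delta-1}\tau .
\end{equation}

Put $D=2C_1+2C_2$. Choose $\theta\geq2$ with $C_3\theta^{2\delta-1}\geq6D$. Then enlarge $T_0$ so that $T_0\geq4\theta$ and $5D\tau\leq1$ for $T\geq T_0$.

The gain in \eqref{eq:c} occurs at only one position in six, so we spread it out. For a core $u$, let $j\in\{0,\dots,5\}$ be such that the position following $u$ is congruent to $\rho-j$. Define
\[ \kappa(u)=1+jD\tau\in[1,2],\qquad V(u)=e^{-\theta\sigma_u/T}\,\kappa(u)\,h(z(u))\,q(u)^{-2s}. \]
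We claim that
\begin{equation}\label{eq:super}
\sum_{\text{pieces }w}V(uw)\leq V(u).
\end{equation}
Divide both sides by $V(u)/\kappa(u)$. If $j\geq1$, then by \eqref{eq:a} and \eqref{eq:b} the left side becomes at most
\[ (1+C_1\tau)(\kappa(u)-D\tau)+2C_2\tau\leq\kappa(u)-D\tau+2C_1\tau+2C_2\tau=\kappa(u). \]
If $j=0$, then by \eqref{eq:b} and \eqref{eq:c} it becomes at most
\[ (1+C_1\tau-6D\tau)(1+5D\tau)+2C_2\tau\leq1+5D\tau+2C_1\tau-6D\tau+2C_2\tau=1 .\]
This proves the claim.

By \eqref{eq:super} and induction on the number of pieces, the sum of $V$ over any set of cores, none extending another, is at most $V(\emptyset)$. Each piece at least doubles $q$, so the cores with $Y/2<q(u)\leq Y$ form such a set. Their contribution to the sum in the lemma is therefore $O(Y^{2s})$. Adding these bounds for $Y,Y/2,Y/4,\dots$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
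The lower bound is Proposition~\ref{prop:lower}. For the upper bound, note that $1.38<2\delta$. By Lemma~\ref{lem:twos}, we need only count the small words with at least $66T_0$ interior letters equal to $2$. We first count those with a given class $\rho$ and threshold $T$.

Starting at position $7$, cut off a $T$--block if the current position is $T$--exposed, and a single letter otherwise. Stop as soon as the current position exceeds $n-8$. By Lemma~\ref{lem:threshold} the pieces form a core $u$, and $c_1>T$. All positions of $u$ are interior, so \eqref{eq:threshold} gives $e^{-\theta\sigma_u/T}\geq e^{-11\theta}$.

Besides $c_1$ and $u$, the word has at most $13$ letters, five before $u$ and at most eight after it. If $\pi$ is their product, then $x\geq c_1\pi\,q(u)$. Apply Lemma~\ref{lem:cores} with $Y=X/c_1\pi$, and sum over $c_1$ and the other letters. The number of words with $x\leq X$ is at most a constant times
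\[ X^{2s}\sum_{c_1>T}c_1^{-2s}=O\bigl(X^{2s}\,T^{1-2s}\bigr)=O\bigl(X^{2\delta}\,\tau\,e^{-2\tau\log X}\bigr). \]

As $T$ runs over the powers of two, $\tau$ runs over a geometric progression. The terms with $\tau\leq1/\log X$ are dominated by a geometric series, and the others decay at least geometrically as $\tau$ increases. Hence
\[ \sum_T\tau\,e^{-2\tau\log X}=O(1/\log X). \]
Summing over the six classes $\rho$ gives the bound $O(X^{2\delta}/\log X)$.
\end{proof}

\section{Applications}

\subsection{Dehn fillings}
We use the following result of Culler, Gordon, Luecke and Shalen \cite[Theorem 2.4.3]{cgls}. Suppose a closed essential surface in a knot exterior is joined by an annulus to a curve of slope $r_0$ on the boundary torus. Then the surface stays incompressible in the filling along $r$ whenever the distance between $r$ and $r_0$ exceeds $1$.

\begin{thm}\label{thm:fillings}
As $P\to\infty$, the following holds for all but $o(P)$ of the pairs $(x,y)$ with $p\leq P$. Every Dehn filling of the exterior of $L_d(x,y)$ along a slope other than $\mu$ and $\lambda$ is Haken.
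\end{thm}

\begin{proof}
Fix $N$. If $c_n>N$, then $y'=q(c_1\cdots c_{n-1})$ is less than $x/N$. The reversed word is a continued fraction expansion of $x/y'$, and a fraction has at most two such expansions. So at most $2X^2/N$ words with $x\leq X$ have $c_n>N$.

Now let $s=0.8$, and choose $T$ with $Z_{2\N}(s)\beta(T,s)<1$. Take $R$ from Lemma~\ref{lem:gcd} with $K=N+1$, and define $m$ as in Lemma~\ref{lem:structure}. By Lemma~\ref{lem:thin}, only $O_N(X^{1.6})$ words with $x\leq X$ have $n<13$ or $m\neq1$.

Consider a word with $n\geq13$, $m=1$ and $c_n\leq N$. For each $e\in\{-1,0,1\}$, the number $1-et_n$ is a signed sum of switches. By Lemma~\ref{lem:switch} and Proposition~\ref{prop:equation}, the exterior contains closed essential surfaces of genus at least $2$ with annuli to each of the slopes $\mu$, $\lambda+\mu$ and $\lambda-\mu$. The only slopes within distance $1$ of all three are $\mu$ and $\lambda$. So every other filling contains an incompressible surface of genus at least $2$.

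These fillings are also irreducible. Indeed the knot is large, so it is not a torus knot, and therefore it is hyperbolic \cite{kadokami}. It has tunnel number one, so it is strongly invertible. A strongly invertible knot that is not a torus or cable knot has no reducible surgery \cite{em1}.

Taking $X=\sqrt P$, the number of exceptions is at most $2P/N+O_N(P^{0.8})$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Bounded coefficients}

\begin{thm}\label{thm:localglobal}
For each $T$ there are $n_0$ and $E_0$ with the following property. Suppose $n\geq n_0$ and every $c_i\leq T$. Then $L_d(x,y)$ is small if and only if there is $m$, with $3\leq m\leq3T$, such that no admissible set $I$ satisfies
\[ \sum_{i\in I}t_i\equiv1\pmod m .\]
In that case $m$ can be chosen to divide all but at most $E_0$ of the coefficients.
\end{thm}

\begin{proof}
If such an $m$ exists, then the knot is small by Proposition~\ref{prop:equation}.

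For the converse, define an increasing sequence by $R_1=1$ and the following rule. Put $E_j=3TR_j+14$, and let $R_{j+1}>R_j$ be a number given by Lemma~\ref{lem:gcd} for $K=1+21E_j(T+3)$. Switches take at most $3T$ different values. So for some $j\leq3T+1$, no value is taken by a number of switches in the range $[R_j,R_{j+1})$. Let $G$ be the set of values taken by at least $R_{j+1}$ switches, and let $m=\gcd G$. If $n_0$ is large, then $G$ is not empty, so $1\leq m\leq3T$.

Assume the knot is small. Then $m\neq1$, by Lemmas~\ref{lem:gcd} and~\ref{lem:switch}. Call a position {\em exceptional} if it is among the first $6$ or the last $8$, or if $m$ does not divide $c_i$. No position is $T$--exposed, and $G$ is also the set of values taken by at least $R_j$ switches. By Lemma~\ref{lem:structure}, at most $E_j$ positions are exceptional. We may take $E_0=E_{3T+1}$.

Suppose an admissible set has sum congruent to $1$ modulo $m$. Delete from it each index $i$ such that $|i|$ is at distance more than $1$ from every exceptional position. The deleted terms are multiples of $m$. Every position with $c_i=1$ is exceptional, so the remaining set $I_1$ is still admissible. It has at most $6E_j$ members. Thus $1-\sum_{i\in I_1}t_i$ is a multiple of $m$ of absolute value at most $1+6E_j(T+3)$.

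At most $21E_j$ switches come within distance $2$ of an exceptional position. By Lemma~\ref{lem:gcd}, our multiple of $m$ is a signed sum of other switches. Add to $I_1$ the corresponding sets from \eqref{eq:halves}. This creates no adjacent pair, so the result solves \eqref{eq:star}, a contradiction.

Hence the congruence has no solution modulo $m$. Finally $m\neq2$. Indeed Lemma~\ref{lem:switch}, with $b$ odd and $e=\Sigma=0$, gives an admissible set with odd sum.
\end{proof}

\subsection{Limits of small slopes}

\begin{thm}\label{thm:dimension}
The set $\mathcal S$ of irrational limits of fractions $x/y$ with $L_d(x,y)$ small has Hausdorff dimension $\delta_3$.
\end{thm}

\begin{proof}
Let $c_2,c_3,\dots$ be any multiples of $3$. Take $c_1=1$ if $d=1$ and $c_1=3$ if $d=3$. In the first case $t_{-1}\equiv t_1\equiv2\pmod3$, and in the second case both are divisible by $3$. An admissible set contains at most one of $\pm1$, so its sum is never $1$ modulo $3$. Hence all truncations with $n\geq2$ are small, and $\dim\mathcal S\geq\delta_3$.

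For the upper bound fix $s>\delta_3$, and choose $T$ with $Z_{3\N}(s)\beta(T,s)<1$. Let $\xi\in\mathcal S$ have coefficients $c_1,c_2,\dots$. Define switches as before, using all positions $i\geq7$. Let $m$ be the greatest common divisor of the integers at most $3T$ that are the values of infinitely many switches.

Suppose $m$ is $1$ or $2$. Let $b$ be the odd one of $-c_1$ and $c_1+d$. Then $1-b$ is a signed sum of finitely many switches. Every fraction close enough to $\xi$ has the same $c_1$ and contains these switches. By Lemma~\ref{lem:switch} and Proposition~\ref{prop:equation} its knot is large, which contradicts $\xi\in\mathcal S$.

So $m=0$ or $m\geq3$. By \eqref{eq:difference}, all but finitely many positions are $T$--exposed or have $c_i\in m\N$. Hence, for some $E$, infinitely many prefixes of the expansion belong to the family of Lemma~\ref{lem:thin} with $\cA=m\N$.

For a word $u$, the numbers $1/\xi$ such that the expansion of $\xi$ begins with $u$ lie in an interval of length at most $q(u)^{-2}$. By Lemma~\ref{lem:thin}, the $s$th powers of these lengths have a finite sum over the family. So the points that lie in infinitely many of the intervals have $s$--dimensional Hausdorff measure zero. There are countably many choices of $m$ and $E$, and inversion preserves dimension. Therefore $\dim\mathcal S\leq s$.
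\end{proof}

\end{document}
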